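# Brans–Dicke cosmology with a power-law potential: all exactly solvable models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all values of $(\omega,n,w)$ for which flat Brans–Dicke cosmology, with potential $V_0\phi^n$ and a fluid $p_m=w\rho_m$, is exactly solvable. Up to symmetry, they form four continuous and eight isolated classes, all integrable by quadratures. In every other case the general solution is not differentially algebraic, and only the scaling solution can be written by quadratures. The quartic potential with dust is solvable exactly for $\omega=-11/6$, $0$ and $8/3$.

## 1. Introduction

Type Ia supernovae show that the cosmic expansion is now accelerating [1]. One possible cause is the scalar field of Brans–Dicke (BD) theory [2], and this has motivated a long search for exact BD cosmologies with both matter and a potential.

Mak and Harko [3] proposed three classes of particular solutions for the quartic potential. They chose a generating function and read off the density and pressure afterwards. As we show in Section 2, their reduction also depends on a sign error.

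For a prescribed equation of state, general solutions are known when the parameters obey special relations. Paliathanasis, Tsamparlis, Basilakos and Barrow [4] found two such families of BD power laws from point symmetries. The model is also a two-component Toda-like system. Integrable systems of this type were obtained from Killing tensors by Uggla, Jantzen and Rosquist [5], and from an Abel equation and the Emden–Fowler tables by Gavrilov and Melnikov [6]. The second method gave four solvable classes for exponential quintessence with a fluid [7]. All these results are sufficient conditions.

The reduced equation is also equivalent to a Lotka–Volterra system. The Liouvillian first integrals of such systems were classified by Moulin Ollagnier and by Cairó, Giacomini and Llibre [8]. Iacono and Llibre [9] used a similar reduction for static fluid spheres. The Liouvillian part of our classification could therefore be extracted from [8], and we do not claim our isolated cases as new Lotka–Volterra systems. That literature does not address solvability in non-Liouvillian special functions.

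In this Letter we give a necessary and sufficient condition for solvability, for every power law, every constant equation of state and every $\omega\ne-3/2$. The list includes five isolated classes with $\omega>-3/2$ that we have not found in the BD literature. We then prove that admitting Bessel, hypergeometric, elliptic or any other differentially algebraic functions adds nothing to it. The proof does not use the tables of [8] and can be checked by hand.

## 2. Field equations, reduction and consequences

We take the gravitational Lagrangian $\phi R-\omega\phi^{-1}(\nabla\phi)^2-V$, with $V=V_0\phi^n$, and a flat FRW metric with scale factor $a$. The fluid has $p_m=w\rho_m$ and $\rho_m=\rho_0a^{-3(1+w)}$. Throughout, $\omega,n,w$ are real, $\omega\neq-3/2$ and $\rho_0V_0\ne0$. With $H=\dot a/a$ and $\psi=\dot\phi/\phi$, the reduced Lagrangian is

$$L=-a^3\phi\,(6H^2+6H\psi-\omega\psi^2)-a^3(V+2\rho_m),\tag{1}$$

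and the Friedmann equation states that its energy vanishes. Variation of $\phi$ gives, for any fluid,

$$2\omega\dot\psi+\omega\psi^2+6\omega H\psi=6\dot H+12H^2-\frac{dV}{d\phi}.\tag{2}$$

The equation solved in [3] is Eq. (2) without its last term. That term was lost because $2V-\phi\,dV/d\phi$ enters the wave equation of [3] with the wrong sign. The three classes found there thus solve the BD equations only when $V_0=0$.

We put $\varpi=\sqrt{9+6\omega}$, which may be imaginary, and define

$$u=3\ln a+\tfrac{3+\varpi}{2}\ln\phi,\qquad v=3\ln a+\tfrac{3-\varpi}{2}\ln\phi,\qquad dt=a^3\phi\,d\tau .$$

The source terms $X=3a^6\phi\rho_m$ and $Y=\frac32a^6\phi V$ are proportional to $e^{\alpha_mu+\beta_mv}$ and $e^{\alpha_Vu+\beta_Vv}$, where

$$\alpha_m,\ \beta_m=\frac{1-w}{2}\mp\frac{1-3w}{2\varpi},\qquad \alpha_V,\ \beta_V=1\pm\frac{n-2}{\varpi}.$$

Let a prime denote $d/d\tau$, and let $P=u'$, $Q=v'$. The field equations become

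$$P'=\beta_mX+\beta_VY,\qquad Q'=\alpha_mX+\alpha_VY,\qquad PQ=X+Y.\tag{3}$$

The Lotka–Volterra variables mentioned above are $X/P$, $Y/P$ and $P$. We use instead $z=Y/X=V/(2\rho_m)$ and $r=P/Q$. On functions of $(z,r)$ we have $d/d\tau=Q(1+z)^{-1}\mathcal D$, with

$$\mathcal D=z(1+z)\left[(\alpha_V-\alpha_m)r+\beta_V-\beta_m\right]\partial_z+r\left[\beta_m+\beta_Vz-(\alpha_m+\alpha_Vz)r\right]\partial_r.\tag{4}$$

This is a form of the Abel equation of [6]. An orbit of $\mathcal D$, with flow parameter $s$, gives the cosmology through the quadratures $dv=(1+z)ds$, $du=r\,dv$ and $d\tau^2=du\,dv/(X+Y)$.

Solvability depends only on the two ratios

$$A=\frac{\alpha_V}{\alpha_m}=\frac{2(\varpi+n-2)}{(1-w)\varpi-1+3w},\qquad B=\frac{\beta_V}{\beta_m}=\frac{2(\varpi-n+2)}{(1-w)\varpi+1-3w}.\tag{5}$$

They are real or complex conjugate. We allow the value $\infty$ and read $0/0$ as $1$. Interchanging $u$ and $v$ *exchanges* $A$ and $B$. Interchanging $X$ and $Y$ *inverts* both. We call $(A,B)$ *admissible* if these operations bring it to one of the following forms:

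- **I.** $A=1$, or $A=2$, or $A=B$, or $A=-B$.
- **II.** $A$ and $B$ are the roots of $\zeta^2+l\zeta+l=0$, with $l=1,2,3$.
- **III.** $(A,B)=(3,\frac13),\ (3,6),\ (3,-\frac34),\ (3,-\frac37)$ or $(4,-\frac45)$.

A function is *Liouvillian* if it is built from rational functions by finitely many integrations, exponentiations and algebraic operations. It is *differentially algebraic* if it and all its partial derivatives generate a field of finite transcendence degree over $\mathbb C$. This larger class is closed under composition and inversion. It contains the Bessel, hypergeometric, elliptic and Painlevé functions with fixed parameters. First integrals are always understood to be non-constant.

**Theorem.** *If $(A,B)$ is admissible, then $\mathcal D$ has a Liouvillian first integral, and the field equations are integrable by quadratures. If it is not admissible, then:*

*(a) the only irreducible invariant algebraic curves of $\mathcal D$ are the lines $z=0$, $z=-1$ and $r=0$;*

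*(b) $\mathcal D$ has no differentially algebraic first integral;*

*(c) no family of solutions $a(\lambda,c)$, $\phi(\lambda,c)$ whose orbit in the $(z,r)$ plane varies with the constant $c$ is differentially algebraic in $(\lambda,c)$;*

*(d) no solution with non-constant $V/\rho_m$ has $a$ and $\phi$ Liouvillian in $\lambda$.*

*In (c) and (d), $\lambda$ is an arbitrary time parameter.*

## 3. Classes of exactly solvable models

We use Darboux's classical argument. If a polynomial $F$ defines an invariant curve, then $\mathcal DF=KF$, and the cofactor $K$ lies in the span of $1,z,r,zr$. So does the divergence of $\mathcal D$. Suppose that there is a fourth invariant curve besides the three lines. The four cofactors and the divergence are then linearly dependent. Hence a product of powers of the four polynomials is a first integral or an integrating factor. It therefore suffices to find a fourth curve.

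The continuous classes I are known [4–7]. For $A=1$, the orbits obey a Bernoulli equation, or else $z$ is constant. For $A=2$, the function $G=\beta_VQ^2-\alpha_VY$ satisfies $G'=\alpha_VPG$, which gives the curve $\beta_V(1+z)=\alpha_Vzr$. If $\beta_V=0$ we use instead $F=\exp[(1+z)/(zr)]$, whose cofactor is $\alpha_V(1+z)$.

In all remaining cases, a rescaling of $u,v,X,Y$ brings Eqs. (3) to

$$P'=X+BY,\quad Q'=X+AY,\quad X'=(P+Q)X,\quad Y'=(AP+BQ)Y,\quad PQ=X+Y.\tag{6}$$

These equations imply the following identities.

| $(A,B)$ | $G$ | $G'/G$ |
|---|---|---|
| $A=B$ | $P-Q$ | $0$ |
| $A=-B$ | $(P+Q)^2-4X$ | $0$ |
| $(3,\frac13)$ | $Q^2X-12XY+9P^2Y$ | $3P+Q$ |
| $(3,6)$ | $8Q^4-8Q^2X-12Q^2Y+8XY+6Y^2-P^2Y$ | $3P$ |
| $(3,-\frac34)$ | $Q^4-Q^2X+12Q^2Y-80XY+48Y^2+64P^2Y$ | $3P$ |
| $(3,-\frac37)$ | $Q^6+28Q^4Y-49Q^2XY+294Q^2Y^2-2744XY^2+1372Y^3+2401P^2Y^2$ | $6P$ |
| $(4,-\frac45)$ | $Q^4+15Q^2Y-150XY+75Y^2+125P^2Y$ | $4P$ |

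Each is verified by differentiating and replacing $PQ$ by $X+Y$. In the last row, for example, $d/d\tau-4P$ sends the five monomials to

$$12Q^3Y,\quad 2QY(X+4Y)-\tfrac45Q^3Y,\quad (P+\tfrac15Q)XY,\quad (4P-\tfrac85Q)Y^2,\quad \tfrac65PY(X-2Y),$$

and the stated combination of these vanishes.

In class II, the Cartan integers of the exponent vectors are $A+B=-l$ and $A^{-1}+B^{-1}=-1$. Eqs. (6) are then the Toda chains of types $A_2$, $B_2$ and $G_2$. For these chains, every homogeneous Weyl-invariant polynomial in the momenta extends to a homogeneous polynomial first integral, with $X$ and $Y$ counted as quadratic [10]. We take for $G$ the extension of the invariant $P^N+cQ^N$, where $c\ne0$ and $N=3,4,6$ respectively.

Now substitute $P=rQ$, $X=rQ^2/(1+z)$ and $Y=zX$. Each $G$ becomes a power of $Q$ times a polynomial in $r$ that has at least two terms and coefficients rational in $z$. Its zero set contains a fourth invariant curve. This proves the first assertion of the Theorem.

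## 4. Absence of other classes of exact solutions

From now on $(A,B)$ is not admissible. We write $\mu=1/(A-1)$ and $\nu=1/(B-1)$, so that $\mu\ne\nu$. After rescaling $r$ and the flow parameter,

$$\mathcal D=z(1+z)(1+r)\,\partial_z+r\left[\nu+(\nu+1)z-\left(\mu+(\mu+1)z\right)r\right]\partial_r.\tag{7}$$

The exchange is now $r\to1/r$. The inversion is $z\to1/z$, with $(\mu,\nu)\to(-1-\mu,-1-\nu)$.

Let $\Sigma=\mu+\nu$. For $\Sigma\neq0,-2$, the scaling solution is the fixed point $O$ at $z=-\Sigma/(\Sigma+2)$, $r=-1$. The linearization at $O$ is not a scalar matrix, and its trace is $(\mu-\nu)/(\Sigma+2)\ne0$. Its eigenvalues, divided by the trace, are the roots $\kappa_\pm$ of

$$\kappa(\kappa-1)=\Delta,\qquad \Delta=\frac{2\Sigma(\Sigma+2)}{(\mu-\nu)^2}=\frac{2(A+B-2)(2AB-A-B)}{(A-B)^2}.\tag{8}$$

### 4.1 Conditions imposed by an invariant curve

Suppose that $\mathcal DF=KF$, where $F$ is irreducible and is not one of the three lines. Its degrees $M$ in $z$ and $N$ in $r$ are both positive, because $\mu\ne\nu$. We first assume $\mu,\nu\notin\{0,-1\}$.

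We restrict the equation to $r=0$ and to $z=0$, and take its leading terms in $r$ and in $z$. Up to constant factors, this gives

$$F(z,0)=z^{m_B}(1+z)^{n_B},\qquad [r^N]F=z^{m_A}(1+z)^{n_A},$$

$$F(0,r)=r^{g_B}(\nu-\mu r)^{N-g_A-g_B},\qquad [z^M]F=r^{\hat g_B}\left(\nu+1-(\mu+1)r\right)^{N-\hat g_A-\hat g_B}.$$

Here the brackets denote coefficients, and all the integers introduced are non-negative. The first line determines

$$K=(1+z)(m_B+m_Ar)+z(n_B+n_Ar)-Nr\left[\mu+(\mu+1)z\right].\tag{9}$$

Comparison with the second line gives

$$m_A=\mu g_A,\qquad M-m_A-n_A=-(\mu+1)\hat g_A,\tag{10}$$

and the same with $(B,\nu)$ in place of $(A,\mu)$. The left-hand sides are non-negative. On $z=-1$ we find $F\propto r^{n_B}(r-1)^{n_0}$, so that $n_0=N-n_A-n_B\ge0$.

We introduce the integers

$$T=2M+n_0\geq2,\qquad i_A=2(n_A-g_A)+n_0,\qquad j_A=2(n_A-\hat g_A)+n_0,$$

and likewise $i_B$, $j_B$. All five have the same parity. Eq. (10) gives $(\mu+1)j_A-\mu i_A=(\nu+1)j_B-\nu i_B=T$. We define $d$, $\theta$ and $\hat\theta$ by

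$$\mu(i_A-d)=\nu(i_B-d)=\theta,\qquad \theta+\hat\theta=d-T.\tag{11}$$

Then

$$\begin{aligned}i_A&=d+(A-1)\theta,& i_B&=d+(B-1)\theta,& i_A+i_B&\ge0,\\ j_A&=d+(A^{-1}-1)\hat\theta,& j_B&=d+(B^{-1}-1)\hat\theta,& j_A+j_B&\ge0.\end{aligned}\tag{12}$$

The inequalities hold because the two sums equal $2(N-g_A-g_B)$ and $2(N-\hat g_A-\hat g_B)$. Inversion interchanges the two rows. We need three further properties.

**(P1)** *If $0<A<1$, then $i_A\ge0$. If $A>1$, then $j_A\ge0$. If $A$ is not a positive real number, then $i_A=j_A=T$. The same holds for $B$.*

Indeed, Eq. (10) forces $g_A=m_A=0$ unless $\mu>0$. It forces $\hat g_A=0$ and $M=m_A+n_A$ unless $\mu<-1$.

**(P2)** *Let $\mu,\nu$ be real. If $d<0$, then $\Delta=d(d-1)$. If $\Delta<-1/4$, then $d\in\{0,1\}$.*

For $\Sigma=0$ or $-2$ we have $\Delta=0$, and Eq. (12) gives $d\ge0$, so there is nothing to prove. Otherwise Eq. (9) shows that $K(O)$ is $d$ times the trace at $O$. The lowest homogeneous part of $F$ at $O$ is an eigenfunction of the linearized field. Hence $d=k_+\kappa_++k_-\kappa_-$ with integers $k_\pm\ge0$. In particular, $d<0$ requires $\Delta>0$.

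For $\Delta>0$ or $\Delta<-1/4$, the ratio $\kappa_+/\kappa_-$ is not a positive real number. Such a point has exactly two separatrices, which are smooth and transverse [11]. Since $F$ has no multiple factor, $k_\pm\le1$. Both claims follow, because $d$ is real.

We call $(A,B)$ *resonant* if $A$ or $B$ is an integer $\ge3$ (first type), or if $A+B$ is a negative integer (second type).

**(P3)** *If $(A,B)$ is not resonant, then $\theta=2d$. If $(A^{-1},B^{-1})$ is not resonant, then $\hat\theta=2d$.*

Write $F=F(0,r)[1+z\chi+O(z^2)]$, where $\chi$ is a rational function of $s=\mu r/\nu$. Put $k=(i_A+i_B)/2$. At first order in $z$, the equation $\mathcal DF=KF$ reads

$$\nu\frac{d}{ds}\left[s^{B-1}(1-s)^{2-A-B}\chi\right]=s^{B-2}(1-s)^{1-A-B}\left[n_B-g_B+\frac{A-1}{B-1}(n_A-g_A)s+\frac{B-A}{B-1}\,\frac{ks}{1-s}\right].$$

We integrate over the Pochhammer contour, on which

$$\oint s^{x-1}(1-s)^{y-1}ds=\frac{-4\pi^2e^{i\pi(x+y)}}{\Gamma(1-x)\Gamma(1-y)\Gamma(x+y)}$$

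for all complex $x,y$. The left-hand side integrates to zero, and we obtain

$$\frac{(A-1)\left[(A+B-1)(i_A-i_B)+2(B-A)k\right]}{\Gamma(2-A)\Gamma(2-B)\Gamma(A+B)}=0.$$

By Eq. (12), the bracket equals $(A-B)(\theta-2d)$. This proves the first claim, and inversion gives the second.

### 4.2 Solution of the conditions

We now show that each possible case gives a contradiction or an admissible pair. In Cases 1–3, both $(A,B)$ and its inverse are resonant.

*Case 1: $A+B=-l$ and $A^{-1}+B^{-1}=-l'$, with $l,l'\geq1$.* Here $AB=l/l'$, so neither $A$ nor $B$ is positive. By (P1), $i_A=i_B=T$, whence $\theta=0$ and $d=T\ge2$. If $ll'>4$, the pair is real and
$$\Delta=\frac{2(l+2)(l'+2)}{4-ll'}<-2,$$
contrary to (P2). If $ll'=4$, then $A=B$. If $ll'\le3$, the pair belongs to class II.

*Case 2: $A=m\ge3$ and $A^{-1}+B^{-1}=-l$.* Then $B=-m/(lm+1)$. Put $E=lm(m-2)-2$. From $i_B=j_B=T$ we obtain, with $x=(T-d)/(lm+m+1)$,

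$$j_A=d+(m-1)x,\qquad i_A+i_B=2d-Ex,\qquad \Delta=-\frac{2(l+2)E}{(lm+2)^2}.$$

Suppose that $l(m-2)\ge3$. Then $E/(lm+2)\ge m/6$ and $(l+2)/(lm+2)>1/m$. Hence $\Delta<-1/3$ and $d\in\{0,1\}$. It follows that $(m-1)x$ is a positive integer, and
$$i_A+i_B\le2-\frac{3m-2}{m-1}<0,$$
which is impossible. Therefore $(m,l)=(3,1)$, $(3,2)$ or $(4,1)$, and all three belong to class III.

*Case 3: $A=m\ge3$ and $B=1/m'$, with $m'\ge3$.* Now

$$\Delta=-2\cdot\frac{mm'-2m+1}{mm'-1}\cdot\frac{mm'-2m'+1}{mm'-1}.$$

Each fraction exceeds $1/3$, and their sum is at least $1$. Hence $\Delta<-1/3$ and $d\in\{0,1\}$. For $d=0$, Eq. (12) gives $\theta,\hat\theta\ge0$, contrary to Eq. (11). For $d=1$ it gives $\theta,\hat\theta>-2$. Together with (P1), this yields $i_B,j_A\in\{0,1,2\}$. Eq. (11) becomes

$$T-1=(i_B-1)\frac{m'}{m'-1}+(j_A-1)\frac{m}{m-1}.$$

Since $T\geq2$ and the parities agree, $i_B=j_A=2$. The right-hand side is then an integer only for $m=m'=3$, which belongs to class III.

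In the remaining cases we may assume, after an inversion, that $(A,B)$ is not resonant. By (P3),

$$i_A=(2A-1)d,\qquad i_B=(2B-1)d.\tag{13}$$

If neither $A$ nor $B$ were positive, (P1) would give $A=B$. So one of them is positive, and both are real.

We first record the consequences of $d=-\delta<0$. The numbers
$$k=\tfrac12(i_A+i_B)=\delta(1-A-B)\ge0,\qquad h=\tfrac12(i_B-i_A)=\delta(A-B)\ne0$$
are integers, and $\Delta=(\delta+k)(\delta^2-k^2+h^2)/(\delta h^2)$. Thus (P2) becomes

$$h^2(\delta^3+\delta^2-\delta-k)=(\delta-k)(\delta+k)^2.\tag{14}$$

If $1\le k<\delta$, the bracket on the left is at least $\delta^3-k^3\ge\frac34(\delta-k)(\delta+k)^2$. Hence $h=\pm1$, and Eq. (14) reduces to $(k-1)[\delta^2-(k+1)(\delta+k)]=0$. The value $k=1$ gives $i_Ai_B=0$, so that $A$ or $B$ equals $1/2$, which is admissible. Therefore

$$1\le k<\delta\quad\Longrightarrow\quad h=\pm1,\quad k\ge2,\quad \delta^2=(k+1)(\delta+k).\tag{15}$$

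*Case 4: the inverse pair is not resonant.* By (P3) and Eq. (11), $T=-3d$, so $d<0$. Eq. (12) gives $A+B\le1$ and $A^{-1}+B^{-1}\le1$. We may thus take $B<0<A$ and, after an inversion, $A>1$. Then $i_B=T$ gives $B=-1$, so $A\le2$. But $j_A=(2/A-1)d\ge0$ gives $A\ge2$. Hence $A=2$.

*Case 5: $A^{-1}+B^{-1}=-l$.* We take $B<0<A$. From $i_B=T$ we get $d<0$ and $k+h=\delta(1-2B)>\delta$. Also $A+B=-lAB>0$, so $k<\delta$.

If $k\ge1$, Eq. (15) gives $\delta>k+1\geq k+h$, a contradiction. If $k=0$, then $h=T\ge2$, and Eq. (14) gives $\delta^2+\delta-1\le\delta^2/4$. Thus $\delta\le2/3$ and $A-B=h/\delta\ge3$. This contradicts $(A-B)^2=1+4/l\le5$.

*Case 6: $A=1/m$, with $m\ge3$.* By (P1) and Eq. (13), $d\le0$. If $d=0$, then $i_B=0\neq T$, so $B>0$. This gives $j_A+j_B=-T(m+B^{-1}-2)<0$, which is impossible.

Hence $d<0$, and $k\ge0$ gives $B<1$. By (P1), and since $B\ne1/2$, we have $i_A,i_B\ge1$. The inequality $\Delta>0$ then yields
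$$1\le k\le i_Ai_B=k^2-h^2<\delta^2.$$
The left-hand side of Eq. (14) is therefore positive, so $k<\delta$. By Eq. (15), $i_A=(1-2/m)\delta=k\pm1$. In particular $\delta$ is rational.

With the upper sign, Eq. (15) gives $k+1=(m-2)^2/(m^2-6m+4)\ge3$. This forces $m=6$, $\delta=6$ and $B=1/3$. With the lower sign, it gives
$$(6m-4-m^2)\delta^2-m(5m-6)\delta-2m^2=0.$$
A positive root exists only for $m\le5$. It is irrational for $m=4$ and $m=5$. For $m=3$ it is $\delta=6$, with $B=1/6$. Both pairs are equivalent to $(3,6)$.

*Case 7: $\mu$ or $\nu$ lies in $\{0,-1\}$.* By symmetry we take $\mu=0$. Eq. (9) still holds. The restriction to $z=0$ gives $m_A=0$, hence $F(0,r)\propto r^N$ and $m_B=N\nu\geq1$. In particular $\nu>0$.

Eqs. (10) and (11) remain valid with $g_B=N$ and $g_A=\hat g_A=\hat g_B=0$. They give $d=-T$ and $T=N+m_B$. The proof of (P2) is unchanged, so $\Delta=2+4/\nu=T(T+1)$. Consequently
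$$(T-1)(T+2)=4N/m_B\le4(T-1).$$
Thus $T=2$ and $\nu=1$, that is, $B=2$.

This proves (a).

### 4.3 Differentially algebraic first integrals

Let $\{I,y\}=I_{yyy}/I_y-\frac32(I_{yy}/I_y)^2$. Differentiating $I_x+fI_y=0$ shows that, for every first integral $I$ of $dy/dx=f$, the function $S=\{I,y\}$ satisfies

$$(\partial_x+f\partial_y)S+2f_yS+f_{yyy}=0.\tag{16}$$

We use Lei's classification [12], which extends Singer's theorem [13]; see also Casale [14].

*If $f$ is rational and $dy/dx=f$ has a differentially algebraic first integral, then it has a first integral $I$ for which one of $I$, $I_y^{\,N}$ (for some integer $N\geq1$), $I_{yy}/I_y$ and $\{I,y\}$ is rational.*

In all four cases $\{I,y\}$ is rational. Suppose then that $\mathcal D$ has a first integral with rational $S=\{I,r\}$. Put $\Omega=(\mathcal Dr)\,dz-(\mathcal Dz)\,dr$.

*First let $\Sigma\ne0,-2$.* Near any point of a small punctured ball around $O$, choose a holomorphic first integral $c$ with $dc\neq0$. By Eq. (16), the meromorphic function $\Psi=(S-\{c,r\})/c_r^2$ is constant on orbits, so it depends on $c$ alone. A pole of $\Psi$ would be an orbit contained in the polar curve of $S$ or in the line $r=-1$. Part (a) excludes this.

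The solutions of $\{I,c\}=\Psi(c)$ are therefore submersions to the Riemann sphere, unique up to Möbius maps. The punctured ball in $\mathbb C^2$ is simply connected, so one of them continues to a single-valued submersion on it. By Levi's extension theorem, it has the form $I=g_1/g_2$, with $g_1,g_2$ holomorphic and coprime at $O$. The form $g_2dg_1-g_1dg_2$ has no zero in the punctured ball, so it is $\Omega$ times a nowhere vanishing holomorphic function.

If $g_1(O)$ or $g_2(O)$ is non-zero, then $\Omega$ has a non-vanishing integrating factor at $O$, and the trace at $O$ is zero. If both vanish, the linearization at $O$ is a scalar matrix. Both conclusions are false.

*Now let $\Sigma=0$.* The case $\Sigma=-2$ follows by inversion. Non-admissibility gives $\nu\ne0,\pm1,\pm2$. Put

$$y=r(1+z),\qquad \xi=(yz^{-\nu})^{1/2},\qquad \eta=(1+z)/\xi .$$

The orbits satisfy $d\eta/d\xi=(\xi\eta-1)^\nu$. At fixed $\xi$ we have $\partial_\eta=\xi\mathcal E$, where $\mathcal E=\partial_z+\nu yz^{-1}\partial_y$ is a rational vector field.

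The function $R=\xi^{-2}\{I,\eta\}$ is rational. To see this, note that $\mathcal EI=\gamma I_r$ with $\gamma$ rational. The difference $R-\gamma^2\{I,r\}$ is a polynomial in $I_{rr}/I_r$ and $I_{rrr}/I_r$ with rational coefficients. It is unchanged when $I$ is replaced by a function of $I$, so it equals its constant term.

Eq. (16) becomes

$$\mathcal LR\equiv(1+z+y)\mathcal ER+2yR_y+2(1+\nu y/z)R=-\nu(\nu-1)(\nu-2)\,yz^{-3}.\tag{17}$$

A polar curve of $R$ in the region $zy\neq0$ must be invariant. The line $z=-1$ is not invariant in the $(z,y)$ plane, so (a) shows that $R$ is a Laurent polynomial. On monomials,

$$\mathcal L(z^iy^j)=(i+\nu j)z^{i-1}y^j+(i+\nu j+2j+2)z^iy^j+(i+\nu j+2\nu)z^{i-1}y^{j+1}.\tag{18}$$

Consider the terms of $R$ with the least $i$, and let $j_-\le j_+$ be their extreme exponents in $y$. The factors $i+\nu j_-$ and $i+\nu(j_++2)$ cannot both vanish. One of them must therefore produce the right-hand side of Eq. (17), and the other must vanish. This gives $i=-2$, with $(j_-,j_+)=(1,2/\nu-2)$ or $(2/\nu,0)$. So $\nu$ is real, and after an exchange we may assume $\nu>0$. Then $\nu=2/m$ with an integer $m\ge3$, and $R$ contains $z^{-2}y^{m-2}$.

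Next consider the terms of highest total degree. This degree is at least $m-4$, which exceeds the degree of the right-hand side. By Eq. (18), the term with the largest $j$ has $i+\nu(j+2)=0$. Since $i\ge-2$, the degree is exactly $m-4$. The term with the smallest $j$ has $i+\nu j+2j+2=0$, which gives $j=4-m-8/(m+2)$. Hence $m=6$.

For $m=6$, let $b_j$ and $c_j$ be the coefficients of $z^{2-j}y^j$ and $z^{1-j}y^j$ in $R$, divided by the coefficient of $z^{-2}y^4$. Eq. (18) gives

$$(2j+6)b_j+(5-j)b_{j-1}=0,\qquad (6-2j)b_j+(4j+9)c_j+(7-2j)c_{j-1}=0 .$$

The non-zero $b_j$ are
$$b_4,\dots,b_{-3}=1,\ -14,\ 84,\ -280,\ 560,\ -672,\ 448,\ -128.$$
Finiteness of $R$ requires $c_j=0$ for $j\ge4$, and then
$$c_3,\dots,c_{-4}=-2,\ 42,\ -294,\ \tfrac{4942}5,\ -\tfrac{8754}5,\ 1570,\ -550,\ -\tfrac{114}{13}.$$
Since $4j+9$ never vanishes, $c_j\ne0$ for all $j\le-4$. This contradicts the finiteness of $R$ and proves (b).

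### 4.4 Families of solutions and individual solutions

Consider a differentially algebraic family as in (c). Then $z$ and $r$ are differentially algebraic functions of $(\lambda,c)$ with non-zero Jacobian. The field generated by $\lambda,c,z,r$ and all their derivatives has finite transcendence degree, and it is stable under $\partial_z$ and $\partial_r$. So $c(z,r)$ is a differentially algebraic first integral, contrary to (b). This proves (c).

Suppose finally that $a(\lambda)$ and $\phi(\lambda)$ are Liouvillian and that $z$ is not constant. By (a), the Liouvillian functions $z$ and $r$ are algebraically independent. They are algebraic in some algebraically independent functions $\lambda,t_1,\dots,t_N$, where $dt_i/d\lambda$ or $d\ln t_i/d\lambda$ is an algebraic function $f_i$ of $\lambda,t_1,\dots,t_{i-1}$.

We regard $\lambda,t_1,\dots,t_N$ as independent variables. Let $\Omega_i$ be $dt_i-f_id\lambda$ or $d\ln t_i-f_id\lambda$, as appropriate. The pull-back of $\Omega$ is non-zero, and it vanishes along the given solution, which is Zariski dense. Hence it has the form $\sum_{i\le k}\gamma_i\Omega_i$ with $\gamma_k\ne0$.

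Choose a generic point of the solution, and freeze $t_{k+1},\dots,t_N$ at their values there. Keep $t_1(\lambda),\dots,t_{k-1}(\lambda)$, and replace $t_k(\lambda)$ by $t_k+c$ or $e^ct_k$, as appropriate. Then $z$ and $r$ become differentially algebraic functions of $(\lambda,c)$, with $\Omega=\gamma_k\,dc\neq0$.

The pair $(z,r)$ still depends on $\lambda$. Otherwise, by algebraic independence, it would not depend on $t_k$ either, and $\gamma_k$ would vanish. The Jacobian is therefore non-zero, and the argument for (c) gives a contradiction. This proves (d) and completes the proof of the Theorem.

## 5. Discussions and final remarks

We return to the quartic potential of [3], and let $\varpi$ take either sign. For dust, Eq. (5) gives $A=2(\varpi+2)/(\varpi-1)$ and

$$\frac1{A-2}+\frac1{B-2}=-\frac13 .$$

At every pair of classes II and III, and at its inverse, the left-hand side is positive or less than $-1/2$. In class I only $A=1$, $A=1/2$ and $A=-B$ can occur, for $\varpi^2=25$, $9$ and $-2$ respectively. For radiation, $A=3+6/\varpi$ and $A+B=6$, which leaves only $A=1/2$, $1$ and $2$. Hence the quartic model with $\omega\neq-3/2$ is solvable exactly when

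$$\omega\in\left\{-\tfrac{11}6,\ 0,\ \tfrac83\right\}\ \text{ for dust},\qquad \omega\in\left\{-\tfrac{27}{50},\ 0,\ \tfrac92\right\}\ \text{ for radiation}.$$

The dust model with $\omega=8/3$ lies in the known class $A=1$ and is elementary in cosmic time:

$$a=a_0t^{1/6}W^{4/9},\qquad \phi=t^{1/2}W^{-1/3},\qquad W=C+\frac{18\rho_0}{25a_0^3}\,t+\frac{18V_0}{175}\,t^{7/2}.$$

For $C=0$ and $\rho_0,V_0>0$, the deceleration parameter passes from $7/11$ at early times to $-13/31$ at late times. So the quartic potential does give exact accelerating solutions. They occur with positive $\omega$, conserved dust and an earlier decelerating era.

For a light scalar, solar-system measurements require $\omega>4\times10^4$ [15]. With dust and any $n\ne1$, Eq. (5) gives $\varpi=(A-B)/(A+B-4)$, so the isolated classes all have $\omega\le9/2$. Two examples are $(n,\omega)=(-6,9/2)$ and $(-3/2,7/6)$. Class I gives $n=1$, $(3\pm\varpi)/2$, $(7\pm3\varpi)/4$ or $2-\varpi^2$. In the allowed range of $\omega$, the only solvable dust model with $|n|\le243$ is therefore $n=1$, which is a cosmological constant. The quartic potential is solvable at arbitrarily large $\omega$ for the nearly pressureless fluids $w=3/(3\pm\varpi)$.

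The proof uses only Eqs. (3). It thus also covers general relativity with a potential $V\propto e^{-\sqrt6\,\sigma\varphi}$, $\sigma>0$, and a fluid with $-1\le w<1$, in units $8\pi G=1$. There $A,B=2(1\mp\sigma)/(1-w)$. The list of [7] is completed by exactly five models:

$$(w,\sigma)=\left(-\tfrac15,\tfrac45\right),\ \left(\tfrac59,\tfrac13\right),\ \left(-\tfrac79,\tfrac53\right),\ \left(-\tfrac59,\tfrac43\right),\ \left(-\tfrac14,\tfrac32\right).$$

Our results do not cover spatial curvature, several fluids, or the degenerate coupling $\omega=-3/2$. They also leave open whether an exceptional single orbit of a non-admissible model can be written in non-Liouvillian special functions.
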